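\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{A short proof of reduced volume monotonicity\\ for geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}
\providecommand{\scal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\D}{\nabla}
\newcommand{\Lap}{\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sD}{\mathcal{D}}
\newtheoremstyle{break}{12pt}{12pt}{\itshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ \normalfont{(#3)}}}
\theoremstyle{break}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
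\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
M\"uller showed that the forwards and backwards reduced volumes of a flow $\dt g_{ij}=-2S_{ij}$ on a closed manifold are monotone whenever a certain quantity $\sD$ is nonnegative. We give a short proof of this theorem which covers both cases at once. When all curves are parametrized over $[0,1]$, the time derivative of the action and its traced second variation differ by a constant and an integral of $\sD$, along every curve. The theorem follows from this identity by comparison with a solution of the conjugate heat equation. The proof needs no Harnack expressions, Jacobi fields, cut locus, distributional inequalities or optimal transport.
\end{abstract}

\section{Introduction and statement of the result}\label{Sect1}

Consider a smooth family of Riemannian metrics $g(t)$, $t\in I$, on a closed connected manifold $M$ of dimension $n$. We write its evolution as
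\begin{equation}\label{flow}
\dt g_{ij}=-2S_{ij},
\end{equation}
denote the tensor $(S_{ij})$ by $\sS$ and its trace by $S$, and fix a point $p\in M$. In the \emph{forwards} case $I=[0,T]$. In the \emph{backwards} case $I=[-\bar\tau,0]$, and we put $\tau=-t$. All curves are absolutely continuous.

\begin{definition}[reduced distances and volumes]\label{defV}
For $t>0$ and $\tau>0$ respectively, let
\begin{align*}
\ell_f(q,t)&:=\inf_\gamma\frac{1}{2\sqrt t}\int_0^t\sqrt r\,\Big(S(\gamma(r),r)+\abs{\partial_r\gamma}^2_{g(r)}\Big)dr,\\
\ell_b(q,\tau)&:=\inf_\gamma\frac{1}{2\sqrt\tau}\int_0^\tau\sqrt r\,\Big(S(\gamma(r),-r)+\abs{\partial_r\gamma}^2_{g(-r)}\Big)dr,
\end{align*}
where $\gamma$ runs from $p$ to $q$. The forwards and backwards reduced volumes are
\begin{equation*}
V_f(t):=\int_M(4\pi t)^{-n/2}e^{\ell_f(\cdot,t)}\,dV_{g(t)},\qquad
V_b(\tau):=\int_M(4\pi\tau)^{-n/2}e^{-\ell_b(\cdot,\tau)}\,dV_{g(-\tau)}.
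\end{equation*}
\end{definition}

\begin{definition}[M\"uller's quantity]\label{defD}
For a tangent vector $X$, put
\begin{equation*}
\sD(\sS,X):=\dt S-\Lap S-2\abs{\sS}^2+(4\D_iS_{ij}-2\D_jS)X_j+2(\Ric-\sS)(X,X).
\end{equation*}
\end{definition}

The result to be proved is Theorem 1.4 of M\"uller \cite{Muller}.

\begin{theorem}[monotonicity of the reduced volumes]\label{main}
If $\sD(\sS,X)\geq0$ for all $X$ and all times, then $V_f(t)$ is non-increasing in $t$ and $V_b(\tau)$ is non-increasing in $\tau$.
\end{theorem}

For the Ricci flow, the backwards statement is due to Perelman \cite{Perelman} and the forwards statement to Feldman, Ilmanen and Ni \cite{FIN}. These proofs, like the one in \cite{Muller}, express the derivatives of the reduced distance through an integral of a Harnack expression along a minimizing geodesic, which later cancels. One then has to deal with the cut locus, either by passing to distributional inequalities or by following the Jacobian of the $\sL$-exponential map; see Kleiner and Lott \cite{KL} or Ye \cite{Ye}. Lott \cite{Lott} and Brendle \cite{Brendle} derived Perelman's monotonicity from Topping's theory of $\sL$-optimal transport \cite{Topping}, and Huang \cite{Huang} extended this to $\sD\geq0$. Flaim and Hupp \cite{FH} obtain the underlying entropy convexity without Jacobi fields, by way of heat flow gradient estimates and an evolution variational inequality.

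Our proof starts by moving the time from the domain of the curve into the integrand.

\begin{definition}[rescaled action]\label{defE}
For $t\in I$ and a curve $\gamma(\theta)$, set
\begin{equation*}
\Lambda_t(\gamma):=\abs{\gamma'(\theta)}^2_{g(\theta^2t)}+4t^2\theta^2S(\gamma(\theta),\theta^2t),\qquad
E_t(\gamma):=\int_0^1\Lambda_t(\gamma)\,d\theta,
\end{equation*}
and let $U(q,t)$ be the infimum of $E_t(\gamma)$ over the curves with $\gamma(0)=p$ and $\gamma(1)=q$.
\end{definition}

The substitution $r=\theta^2\abs t$ in Definition \ref{defV} shows that $U=4t\,\ell_f$ for $t>0$ and $U=4\tau\,\ell_b$ for $t<0$. Both reduced volumes are therefore given by the same formula,
\begin{equation}\label{V}
V(t)=\int_Mv(\cdot,t)\,dV_{g(t)},\qquad v:=(4\pi\abs t)^{-n/2}e^{U/(4t)}.
\end{equation}

The rest of the article is arranged as follows. Section \ref{Sect2} contains examples and is not needed for the proof. Section \ref{Sect3} proves the following identity, which is our only curvature computation.

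\begin{lemma}\label{key}
Let $t\in I\setminus\{0\}$ and let $\gamma:[0,1]\to M$ be any smooth curve. There are smooth vector fields $e_1,\dots,e_n$ along $\gamma$, orthonormal at $\gamma(\theta)$ with respect to $g(\theta^2t)$, such that the variations
\begin{equation*}
\gamma_{i,s}(\theta):=\exp^{g(\theta^2t)}_{\gamma(\theta)}\big(s\theta e_i(\theta)\big)
\end{equation*}
satisfy
\begin{equation}\label{identity}
\dt E_t(\gamma)-\sum_i\ds^2E_t(\gamma_{i,s})\big|_{s=0}+2n
=\int_0^14t^2\theta^4\,\sD\Big(\sS,-\frac{\gamma'}{2t\theta}\Big)d\theta,
\end{equation}
where $\sD$ is evaluated at $(\gamma(\theta),\theta^2t)$.
\end{lemma}

In Section \ref{Sect4}, we apply the identity to smooth functions touching $U$ from below. Section \ref{Sect5} deduces Theorem \ref{main} by the maximum principle. We quote two classical existence results, one for minimizing curves and one for linear parabolic equations. Neither involves a curvature hypothesis, and both are stated where they are used.

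\paragraph{Origin of the ideas.}
The function $U$ is Perelman's $\bar L$. The parameter $\sqrt r$, the variation fields $\theta e_i$ and the inequality \eqref{heat} below come from \cite[Section 7]{Perelman}, and a comparison of $v$ with the conjugate heat kernel appears in \cite[Corollary 9.5]{Perelman}. Scaling all times by a common factor is the device of Topping \cite{Topping}. Kuwada and Philipowski \cite{KP} combine it with the frame $e_i$ to couple Brownian motions, and their argument is the closest relative of Lemma \ref{key} that we know. Test functions are used as in the theory of viscosity solutions of Crandall and Lions \cite{CL}; for the first order equation satisfied by Perelman's $L$ in this sense, see also \cite[Theorem 9.6]{Sritharan}. What we add is the observation that, after rescaling, \eqref{identity} holds along arbitrary curves by a direct comparison of integrands, and that the theorem then requires no regularity of $U$ beyond continuity.

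\section{Two examples}\label{Sect2}

\paragraph{i) A fixed metric.}
If $\sS=0$, then $E_t$ is the ordinary energy, $U=d(p,\cdot)^2$ and $\sD(0,X)=2\Ric(X,X)$. The $e_i$ are parallel and \eqref{identity} becomes
\begin{equation*}
\sum_i\ds^2E_t(\gamma_{i,s})\big|_{s=0}=2n-2\int_0^1\theta^2\Ric(\gamma',\gamma')\,d\theta.
\end{equation*}
This is the usual computation behind the comparison $\Lap d^2\leq2n$ for $\Ric\geq0$.

\paragraph{ii) The Ricci flow and its relatives.}
If $\sS=\Ric$, then $\sD=0$ by the evolution equation of the scalar curvature and the contracted Bianchi identity. The right hand side of \eqref{identity} then vanishes for every curve. Further flows with $\sD\geq0$, among them List's flow and the Ricci flow coupled with harmonic map flow for a non-increasing coupling function, can be found in \cite[Section 2]{Muller}.

\section{Proof of Lemma \ref{key}}\label{Sect3}

At the parameter value $\theta$, all geometric quantities, including the connection and $\dt S$, are taken at time $\theta^2t$. Choose a $g(0)$-orthonormal basis at $\gamma(0)$ and extend it by the linear equation
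\begin{equation*}
\D_\theta e_i=2\theta t\,\sS(e_i),
\end{equation*}
where $\sS$ acts as an endomorphism. Since $\partial_\theta\big(g(\theta^2t)\big)=-4\theta t\,\sS$, the products $\scal{e_i,e_j}$ are constant, so the frame stays orthonormal.

Fix $i$ and write $X=\partial_\theta\gamma_{i,s}$ and $Y=\ds\gamma_{i,s}$. Then $\D_sX=\D_\theta Y$, and $\D_sY=0$ because the $s$-curves are geodesics. With the convention $\Rm(Y,X)=\D_Y\D_X-\D_X\D_Y-\D_{[Y,X]}$, we have
\begin{equation*}
\D_s\D_sX=\D_s\D_\theta Y-\D_\theta\D_sY=\Rm(Y,X)Y-2\theta t\,\dot\Gamma(Y,Y).
\end{equation*}
Here $\dot\Gamma$ is the time derivative of the Christoffel symbols. It appears because in $\D_\theta\D_sY$ the derivative $\partial_\theta$ also falls on their time argument $\theta^2t$. Differentiating the formula for the Christoffel symbols under \eqref{flow} gives
\begin{equation*}
\langle\dot\Gamma(Y,Y),X\rangle=-2(\D_Y\sS)(Y,X)+(\D_X\sS)(Y,Y).
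\end{equation*}
It follows that
\begin{align*}
\ds^2\Lambda_t(\gamma_{i,s})
&=2\abs{\D_\theta Y}^2+2\scal{\Rm(Y,X)Y,X}+4t^2\theta^2\Hess S(Y,Y)\\
&\quad+2\theta t\big(4(\D_Y\sS)(Y,X)-2(\D_X\sS)(Y,Y)\big).
\end{align*}
At $s=0$ we have $X=\gamma'$, $Y=\theta e_i$ and $\D_\theta Y=e_i+2\theta^2t\,\sS(e_i)$. Summing over $i$ gives
\begin{align*}
\sum_i\ds^2\Lambda_t(\gamma_{i,s})\big|_{s=0}
&=2n+8t\theta^2S+8t^2\theta^4\abs{\sS}^2-2\theta^2\Ric(X,X)+4t^2\theta^4\Lap S\\
&\quad+2t\theta^3(4\D_iS_{ij}-2\D_jS)X_j.
\end{align*}
On the other hand, differentiating in $t$ with the curve held fixed gives
\begin{equation*}
\dt\Lambda_t(\gamma)=-2\theta^2\sS(X,X)+8t\theta^2S+4t^2\theta^4\,\dt S.
\end{equation*}
Hence $\dt\Lambda_t(\gamma)-\sum_i\ds^2\Lambda_t(\gamma_{i,s})|_{s=0}+2n$ equals
\begin{equation*}
4t^2\theta^4\big(\dt S-\Lap S-2\abs{\sS}^2\big)-2t\theta^3(4\D_iS_{ij}-2\D_jS)X_j+2\theta^2(\Ric-\sS)(X,X).
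\end{equation*}
For $\theta>0$ this is $4t^2\theta^4\,\sD\big(\sS,-X/(2t\theta)\big)$. Integration over $\theta$ gives \eqref{identity}.\qed

\section{Minimizing curves and test functions}\label{Sect4}

We use the following case of Tonelli's existence and regularity theorem, see for example \cite[Chapters 3 and 4]{BGH}. If $h(\theta)$, $\theta\in[0,1]$, is a smooth family of metrics on $M$ and $P$ is smooth on $M\times[0,1]$, then $\int_0^1\big(\abs{\gamma'}^2_{h(\theta)}+P(\gamma,\theta)\big)d\theta$ attains its minimum among curves with given endpoints, and the minimizers are smooth on $[0,1]$. In particular, every value $U(q,t)$ is attained by a smooth curve.

A change of variables shows that for a curve $\gamma$ on $[0,\lambda]$ and $t,\lambda^2t\in I$,
\begin{equation}\label{scaling}
E_{\lambda^2t}\big(\gamma(\lambda\,\cdot)\big)=\lambda\int_0^\lambda\Lambda_t(\gamma)\,d\theta.
\end{equation}

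\begin{lemma}\label{cont}
The function $U$ is continuous on $M\times I$.
\end{lemma}

\begin{proof}
Below, $C$ depends only on the flow. Let $\gamma$ be a minimizer for $(q,t)$. The metrics are uniformly equivalent and $S$ is bounded, so comparison with a minimal $g(0)$-geodesic gives $\int_0^1\abs{\gamma'}_{g(0)}^2d\theta\leq C$. Therefore $\abs{E_r(\gamma)}+\abs{\partial_rE_r(\gamma)}\leq C$ for all $r\in I$.

Suppose that $\eps:=d_{g(0)}(q,\tilde q)+\lvert t-\tilde t\rvert\in(0,\frac12]$, and put $\lambda=1-\eps$. Follow $\gamma(\theta/\lambda)$ for $\theta\in[0,\lambda]$, and on $[\lambda,1]$ go from $q$ to $\tilde q$ along a $g(0)$-geodesic of speed at most one. By \eqref{scaling}, this competitor gives
\begin{equation*}
U(\tilde q,\tilde t)\leq\lambda^{-1}E_{\lambda^2\tilde t}(\gamma)+C\eps\leq U(q,t)+C\eps.
\end{equation*}
Exchanging the two points completes the proof.
\end{proof}

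\begin{lemma}\label{test}
Assume that $\sD\geq0$. Let $t$ be an interior point of $I$, and let $\phi$ be a smooth function near $(q,t)$ with $\phi\leq U$ and $\phi(q,t)=U(q,t)$. Then, at $(q,t)$,
\begin{align}
\dt\phi-\Lap\phi+2n&\geq0,\label{heat}\\
2t\,\dt\phi-\phi+\tfrac14\abs{\D\phi}^2-4t^2S&=0.\label{HJ}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimizer for $(q,t)$. For curves $\eta$ starting at $p$, and $(\eta(1),r)$ near $(q,t)$, we have
\begin{equation}\label{min}
E_r(\eta)-\phi(\eta(1),r)\geq0,\quad\text{with equality for }(\eta,r)=(\gamma,t).
\end{equation}
We vary $(\eta,r)$ in three ways.

First keep $\eta=\gamma$ and vary $r$. This gives $\dt\phi=\dt E_t(\gamma)$.

Next keep $r=t$ and take $\eta=\gamma_{i,s}$. The endpoint $\gamma_{i,s}(1)$ moves along the $g(t)$-geodesic with initial velocity $e_i(1)$, so $\Hess\phi(e_i,e_i)\leq\ds^2E_t(\gamma_{i,s})|_{s=0}$. Summing over $i$ and using Lemma \ref{key}, we obtain \eqref{heat}.

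Finally, continue $\gamma$ beyond $\theta=1$ by a smooth curve with an arbitrary initial velocity $W\in T_qM$, and take $(\eta,r)=(\gamma(\lambda\,\cdot),\lambda^2t)$. By \eqref{scaling} and \eqref{min}, the function
\begin{equation*}
\lambda\longmapsto\lambda\int_0^\lambda\Lambda_t(\gamma)\,d\theta-\phi(\gamma(\lambda),\lambda^2t)
\end{equation*}
has a local minimum at $\lambda=1$. Since $E_t(\gamma)=\phi(q,t)$, its right derivative there is
\begin{equation*}
Q(W):=\phi+\abs W^2+4t^2S-\scal{\D\phi,W}-2t\,\dt\phi,
\end{equation*}
and its left derivative is $Q(\gamma'(1))$. Thus $Q(W)\geq0$ for all $W$, while $Q(\gamma'(1))\leq0$. So the minimum $Q(\frac12\D\phi)$ of $Q$ is zero, which is \eqref{HJ}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sect5}

Fix $a<b$ in $I\setminus\{0\}$, and let $\kappa=\pm1$ be the sign of $t$ on $[a,b]$. In the notation of \eqref{V}, both assertions of the theorem amount to $\kappa V(a)\geq\kappa V(b)$.

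Let $\Box^*:=-\dt-\Lap+S$ be the conjugate heat operator. By linear parabolic theory (see for example \cite{Guenther}), every smooth positive function on $M$ is the value at $t=b$ of a smooth positive solution of $\Box^*u=0$ on $M\times[a,b]$. Since $\dt\,dV=-S\,dV$, the integral $\int_Mu\,dV$ is independent of $t$.

\begin{lemma}\label{comparison}
Assume that $\sD\geq0$, and let $u$ be such a solution. If $\kappa v\geq\kappa u$ at time $b$, then $\kappa v\geq\kappa u$ on $M\times[a,b]$.
\end{lemma}

\begin{proof}
For $\delta>0$, consider
\begin{equation*}
F:=\kappa\log\frac vu+\frac{\delta}{t-a}\qquad\text{on }M\times(a,b].
\end{equation*}
By Lemma \ref{cont}, $F$ is continuous and tends uniformly to $+\infty$ as $t\to a$, so it attains its minimum $m$. Suppose that this happens at a point $(q_*,t_*)$ with $t_*<b$. Define smooth functions $w$ and $\phi$ on $M\times(a,b)$ by
\begin{equation*}
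w:=u\exp\Big(\kappa m-\frac{\kappa\delta}{t-a}\Big)=(4\pi\abs t)^{-n/2}e^{\phi/(4t)}.
\end{equation*}
Then $U-\phi=4t\log(v/w)=4\abs t(F-m)$, so Lemma \ref{test} applies to $\phi$ at $(q_*,t_*)$. Differentiating the second expression for $w$, we find
\begin{equation*}
4t^2\,\frac{\Box^*w}{w}=t\big(\dt\phi-\Lap\phi+2n\big)-\Big(2t\,\dt\phi-\phi+\tfrac14\abs{\D\phi}^2-4t^2S\Big).
\end{equation*}
By \eqref{heat} and \eqref{HJ}, this gives $\kappa\,\Box^*w\geq0$ at $(q_*,t_*)$. But the first expression for $w$ gives $\kappa\,\Box^*w=-\delta(t-a)^{-2}w<0$, a contradiction.

The minimum is therefore attained at time $b$, where $F>0$. Letting $\delta\to0$ proves the claim on $M\times(a,b]$, and it extends to $t=a$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth positive function $u(\cdot,b)$ with $\kappa u(\cdot,b)\leq\kappa v(\cdot,b)$, and solve $\Box^*u=0$ on $M\times[a,b]$. By Lemma \ref{comparison},
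\begin{equation*}
\kappa V(a)\geq\kappa\int_Mu(\cdot,a)\,dV_{g(a)}=\kappa\int_Mu(\cdot,b)\,dV_{g(b)}.
\end{equation*}
As $v(\cdot,b)$ is continuous and positive, we may let $u(\cdot,b)$ converge to it uniformly, and we obtain $\kappa V(a)\geq\kappa V(b)$. For $\kappa=1$, this says that $V_f$ is non-increasing in $t$. For $\kappa=-1$, it says that $V_b$ is non-increasing in $\tau=-t$.
\end{proof}

\end{document}
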